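\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\def\CC{\mathcal C}
\def\Ch{\widehat{\mathcal C}}
\def\Gh{\widehat G}
\def\Gcal{\mathcal G}
\def\Qcal{\mathcal Q}
\def\Ucal{\mathcal U}
\def\Lcal{\mathcal L}
\def\Xcal{\mathcal X}
\def\d{\mathrm d}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\DeclareMathOperator*{\res}{res}
\def\Proof{\noindent{\it Proof.} }
\def\QED{\hfill$\blacksquare$\par\vskip4pt}

\begin{document}

\begin{center}
{\huge Complete WKB expansion of the Yang-Yang\\[4pt] function and refined topological recursion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small 2020 Mathematics Subject Classification. Primary 53D30, Secondary 34M60}

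\begin{abstract}
We determine the whole WKB expansion of the generating function of the monodromy symplectomorphism (the Yang-Yang function) of a second order equation on a Riemann surface. For potentials with double poles, Bertola and Korotkin expressed the leading term through the Bergman tau-function. We allow poles of any order $\geq2$ and give a closed formula for every coefficient. The series is Borel summable and its sum is the exact generating function. The growth of the coefficients is governed by the shortest saddle connections. We also express the series through the free energies of the Nekrasov-Shatashvili limit of refined topological recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the behaviour as $\hbar\to0$ of the monodromy of the equation
\begin{equation}\label{eq}
\phi''=U\phi\;,\qquad U=\frac{Q}{\hbar^2}-\frac12S_B
\end{equation}
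for a $-1/2$-differential $\phi$ on a compact Riemann surface $\CC$ of genus $g$. The Bergman projective connection $S_B$ is defined by the expansion $B(x,y)=\big((x-y)^{-2}+\frac16S_B(x)+\dots\big)\d x\,\d y$ of the canonical bidifferential attached to a Torelli marking. The quadratic differential $Q$ has $N\geq1$ zeros $x_i$, all simple, and $n\geq1$ poles $z_j$ of orders $m_j\geq2$. We write $\Qcal$ for the moduli space of such pairs $(\CC,Q)$.

Let $\Ch$ be the canonical cover $v^2=Q$, let $\mu$ be its involution, and let $\Ch^\circ$ be $\Ch$ with the points over the $z_j$ removed. If $m_j$ is odd, $z_j$ is a branch point. If $m_j$ is even, $z_j$ has two preimages $z_j^\pm$, where $v$ has residues $\pm r_j$. Fixing all $r_j$ gives a leaf $\Qcal[\mathbf r]$.

The odd part $H_-$ of $H_1(\Ch^\circ,\mathbb R)$ has a basis $\{a_i,b_i,t_j\}$, where $t_j$ is half the difference of the small loops around $z_j^+$ and $z_j^-$, and the only non-zero intersections are $a_i\circ b_i=1/2$. Let $A_i(w),B_i(w)$ be the periods of a differential $w$ over $a_i,b_i$, and put
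$$
\langle w,w'\rangle=\sum_i\big(B_i(w)A_i(w')-A_i(w)B_i(w')\big)\;.
$$
The periods $A_i=A_i(v)$, $B_i=B_i(v)$ are local coordinates on $\Qcal[\mathbf r]$. For even $m_j$ we also fix a chain $\kappa_j$ with $a_i\circ\kappa_j=b_i\circ\kappa_j=0$ for all $i$, consisting of a path from $z_j^-$ to $z_j^+$ and a linear combination of closed cycles.

Equation (\ref{eq}) has formal solutions $V^{-1/2}\exp(\pm\int V)$, where $V=\sum_{k\geq0}\hbar^{2k-1}w_k$ and the $w_k$ are odd meromorphic differentials on $\Ch$. Let $S_v$ be the Schwarzian derivative of the flat coordinate $z=\int v$. Then
\begin{equation}\label{first}
w_0=v\;,\qquad w_1=-\frac q2\,v\;,\qquad w_2=-\frac{q^2+q_{zz}}8\,v\;,\qquad\text{where}\quad q=\frac{S_B-S_v}{2Q}\;.
\end{equation}

The monodromy is described by shear coordinates, which we recall from \cite{GMN,Alleg,BK}. A {\it saddle connection} is a segment, straight in the coordinate $z$, which joins two zeros (possibly equal) and has no zero inside. Call a direction $\theta$ {\it regular} if $e^{-i\theta}v$ is real on no saddle connection. All but countably many directions are regular. For such $\theta$ every ray on which $e^{-i\theta}v$ is real either hits a zero or tends to a pole. The {\it critical} rays, those issuing from zeros, cut $\CC$ into strips and half-planes \cite[Sec.~3]{BS}.

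For a strip $e$, take the segment across it which joins the zeros on its two sides. Let $\ell_e$ be a thin loop around this segment, drawn on the universal cover of $\CC\setminus\{z_j\}$. It meets six critical rays, which lead to four vertices $1,2,3,4$ in cyclic order; $1$ and $3$ are the ends of the strip. Lift $\ell_e$ to $\Ch$ so that $e^{-i\theta}v>0$ on the rays oriented away from vertex $1$. The cycles $\ell_e$ form a basis of $H_-$ \cite[Sec.~3]{BS}. For small $\hbar\in e^{i\theta}\mathbb R_+$ let $\phi_a$ be the solution such that $\phi_a\sqrt v$ decays towards vertex $a$, and set
\begin{equation}\label{cross}
\exp\rho_{\ell_e}=\Xcal=-\frac{W_{12}W_{34}}{W_{23}W_{41}}\;,\qquad W_{ab}=\phi_a\phi_b'-\phi_a'\phi_b\;.
\end{equation}
The logarithm is fixed by $\rho_{\ell_e}-\hbar^{-1}\int_{\ell_e}v\to0$ (see Prop.~\ref{shear}). The homological shear coordinates $\rho_\ell$, $\ell\in H_-$, are obtained by linearity.

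\begin{definition}[\cite{BK}, after \cite{NRS}]
The Yang-Yang function $\Gcal$ is defined locally on $\Qcal[\mathbf r]$, up to a constant depending on $\mathbf r$ and $\hbar$, by
\begin{equation}\label{defG}
\d\Gcal=\sum_i(\rho_{b_i}\d\rho_{a_i}-\rho_{a_i}\d\rho_{b_i})-\frac1{\hbar^2}\sum_i(B_i\d A_i-A_i\d B_i)\;.
\end{equation}
\end{definition}

When all $m_j=2$, Bertola and Korotkin \cite{BK} showed that this form is closed and that $\Gcal=G_1+O(\hbar^2)$, where
\begin{equation}\label{G1}
G_1=-12\pi i\log\tau_B+\langle v,w_1\rangle\;,\qquad
\d\log\tau_B=-\frac1{6\pi i}\sum_i\big(B_i(w_1)\d A_i-A_i(w_1)\d B_i\big)\;.
\end{equation}
We take the second equation as the definition of the Bergman tau-function on a leaf.\footnote{This fixes the power of $\tau_B$. The second term of $G_1$ is printed in \cite{BK} with another numerical factor; ours agrees with \cite{Klimov}.} They asked for the remaining coefficients in terms of theta-functions, and conjectured a relation to the free energies of a suitable version of topological recursion. Klimov \cite{Klimov} added a term of order $\hbar^{-1}$ to the potential and found the terms of orders $\hbar^{-1}$, $1$ and $\hbar$; the remainder in his theorem is again $O(\hbar^2)$. He also pointed to poles of higher order as an open problem. The leading terms for $2\times2$ Fuchsian systems were found in \cite{BDK}.

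Our first result gives all the coefficients, for poles of any orders $m_j\geq2$, and shows that they determine $\Gcal$ exactly. Let $r_{j,l}=\res_{z_j^+}w_l$. Thus $r_{j,0}=r_j$, and for $l\geq1$ this number is $\binom{1/2}{l}4^{-l}r_j^{1-2l}$ if $m_j=2$ and $0$ otherwise. For $k\geq2$ put
\begin{equation}\label{Gk}
\Gh_k=\frac{\pi i}{1-k}\sum_{i=1}^N\sum_{l=1}^k l\,\res_{x_i}\Big(w_l\int w_{k-l}\Big)\;,\qquad
G_k=\Gh_k+\pi i\sum_{m_j\ \rm even}\;\int_{\kappa_j}\sum_{l=0}^k r_{j,l}\,w_{k-l}\;.
\end{equation}
The residues are taken on $\Ch$. The integrands are holomorphic at the ends of $\kappa_j$.

\begin{theorem}\label{main}
Let $\theta$ be regular for $(\CC,Q)$. Near this point of $\Qcal$ the forms in (\ref{defG}) and (\ref{G1}) are closed on each leaf. The series $\sum_{k\geq1}\hbar^{2k-2}G_k$ is Borel summable in the direction $\theta$, and its sum is $\Gcal$ for a suitable choice of the additive constant. In particular, there is a locally uniform constant $C$ such that
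$$
\Big|\Gcal-\sum_{k=1}^{K}\hbar^{2k-2}G_k\Big|\leq C^{K}(2K)!\,|\hbar|^{2K}
$$
for all $K\geq1$ and all small $\hbar$ with $|\arg\hbar-\theta|\leq\pi/2$.
\end{theorem}

Each residue in (\ref{Gk}) is a universal polynomial in the Taylor coefficients of $S_B$ in the distinguished coordinate $\zeta_i=(\int_{x_i}v)^{2/3}$, and is therefore explicit in theta-functions. For example,
\begin{equation}\label{G2}
G_2=\frac{5\pi i}{108}\sum_{i=1}^N\frac{\d S_B(\zeta_i)}{\d\zeta_i}\Big|_{\zeta_i=0}-\frac{\pi i}8\sum_{m_j\ \rm even}r_j\int_{\kappa_j}\big(q-q(z_j)\big)^2v\;.
\end{equation}

The second result shows that the factor $(2K)!$ cannot in general be improved. Suppose that $Q$ has a saddle connection, and let $L$ be the least length of one in the metric $|v|$. For a saddle connection $\gamma$ with a lift $\hat\gamma$, put $\ell_\gamma=\hat\gamma-\mu\hat\gamma\in H_-$ and $P_\gamma=\int_{\ell_\gamma}v$. Let $P'_\gamma$ be the same period with the $t_j$-components of $\ell_\gamma$ omitted.

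\begin{theorem}\label{growth}
As $k\to\infty$,
$$
G_k=\frac{i}{2\pi}\,(2k-2)!\,\Big(\sum_\gamma\frac{P'_\gamma}{P_\gamma^{\,2k-1}}+O\big(k^{-1}(2L)^{-2k}\big)\Big)\;,
$$
where $\gamma$ runs over the unoriented saddle connections of length $L$ on $\CC$. The same formula holds for $\Gh_k$ with $P_\gamma$ in place of $P'_\gamma$.
\end{theorem}

No genericity is assumed: the shortest saddle connections may be closed, or parallel to others. Growth of this type is expected from the formula of Delabaere, Dillinger and Pham \cite{DDP}. For Nekrasov-Shatashvili free energies it was studied by Gu and Mari\~no \cite{GM}.

The third result concerns topological recursion. The relevant version is the $\beta$-deformed recursion of Chekhov and Eynard \cite{CE} in its Nekrasov-Shatashvili limit, which Osuga \cite{O1} isolated for hyperelliptic curves as the $\mathcal Q$-top recursion. We need only its one-point differentials, but over an arbitrary base $\CC$. Let $\widehat B$ be the canonical bidifferential of $\Ch$, normalized on the $a_i$ and on the preimages of the $a$-cycles of $\CC$. In a local coordinate $\xi$ on $\CC$ near $x_i$ put $\varpi_0=v$ and $\varpi_{1/2}=-\frac12\d\log(v/\d\xi)$. For $h=1,\frac32,2,\dots$ define
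\begin{equation}\label{TR}
\varpi_h(x)=-\sum_{i}\res_{y=x_i}\frac{\int_{x_i}^y\widehat B(x,\cdot)}{2v(y)}
\Bigg[\sum_{\substack{h_1+h_2=h\\ h_1,h_2>0}}\varpi_{h_1}\varpi_{h_2}+\d\xi\;\d\frac{\varpi_{h-1/2}}{\d\xi}\Bigg](y)\;.
\end{equation}
The free energies are defined as in \cite{EO}:
$$
F_k=\frac1{2-2k}\sum_i\res_{x_i}\Big(\varpi_k\int v\Big)\;,\qquad k=2,3,\dots
$$

\begin{theorem}\label{thTR}
There is a unique formal deformation $\Phi(Q)=Q+\sum_{k\geq1}\hbar^{2k}Q_k$ on $\CC$, with poles only at the $z_j$ and of orders at most $m_j$, whose WKB differential is $\sum_{k=0}^\infty\hbar^{2k-1}\varpi_k$. With $\Gh_1$ defined in Sec.~\ref{coeff},
$$
\sum_{k\geq1}\hbar^{2k-2}\,\Gh_k\big(\Phi(Q)\big)=\Gh_1(Q)+2\pi i\sum_{k\geq2}k\,\hbar^{2k-2}F_k(Q)\;.
$$
\end{theorem}

So the conjecture of \cite{BK} holds for the recursion (\ref{TR}), up to the weight $k$, the $\kappa_j$-integrals in (\ref{Gk}), and the change of variables $\Phi$, which is the inverse of the quantum mirror map.

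The main step is Theorem \ref{sympl}. It extends the symplectic property of the monodromy map \cite{Kawai,BKN,BK} to poles of any order and to variations which change the residues. For polynomial potentials related statements appear in \cite{BM} (the cubic oscillator) and \cite{DTU} (multi-well potentials). Once the residues may vary, one can rescale $Q$ and integrate (\ref{defG}) by homogeneity, as is done for free energies in \cite{CE,EO}.

\section{Quadratic differentials with poles of arbitrary order}

All statements are local on $\Qcal$. Fix a versal family of Torelli marked pointed curves $(\CC,z_j)$ over a polydisc $\mathcal M$ (a point if $g=0$, $n\leq3$), together with holomorphically varying local coordinates $\xi_j$ centred at $z_j$. The quadratic differentials with poles of order at most $m_j$ at $z_j$ form a vector bundle over $\mathcal M$. We work on a small ball $\Ucal$ in its total space; it maps submersively to $\Qcal$. The Euler field $E$ on $\Ucal$ is tangent to the fibres and satisfies $Ev=v$.

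\subsection{Extended periods. Bilinear identity}

Call a meromorphic differential $w$ on $\Ch$ {\it admissible} if it is odd, has no residues on $\Ch^\circ$, and $w/v$ is bounded near each $z_j$. Put $\nu_j=m_j/2-1$. For $x$ near $z_j^+$ let $f_j(x)=\frac12\int_{\mu x}^xw$, the integral being taken along $\kappa_j$. If $m_j$ is odd, take $x$ near $z_j$ and integrate along a short arc. Expand
$$
f_j=R_j\log\xi_j+\frac12K_j+\sum_{\nu\in\nu_j+\mathbb Z,\ \nu\geq-\nu_j,\ \nu\neq0}c_{j,\nu}\,\xi_j^{\nu}\;,
$$
with a fixed branch of the logarithm. For odd $m_j$ we have $R_j=K_j=0$.

\begin{definition}
The extended periods of $w$ are $A_i(w),B_i(w),R_j,K_j$ and the $c_{j,\nu}$ with $|\nu|\leq\nu_j$. With primes marking those of $w'$, the extended pairing is
\begin{equation}\label{ext}
\lla w,w'\rra=\langle w,w'\rangle+\pi i\sum_j(K_jR_j'-R_jK_j')+2\pi i\sum_j\sum_{|\nu|\leq\nu_j}\nu\,c_{j,-\nu}\,c'_{j,\nu}\;.
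\end{equation}
\end{definition}

This is a skew form with constant coefficients in the extended periods. We shall use the following observation twice:
\begin{equation}\label{null}
\text{if $F$ is odd and $F=O(\xi_j^{m_j/2})$ at each $z_j$, then $\d F$ does not contribute to the extended periods.}
\end{equation}

\begin{lemma}\label{bil}
After constant multiples of the $t_l$ are added to the $\kappa_j$, all admissible $w,w'$ satisfy
$$
\lla w,w'\rra=-\pi i\sum_{x\in\Ch^\circ}\res_x\Big(w'\int w\Big)\;.
$$
\end{lemma}
\Proof Take small discs around the points over the $z_j$ and around the other poles of $w$ and $w'$. Let $\chi$ be an even cut-off function supported in the discs and equal to $1$ near their centres. Define an odd function $h$ on the discs: it is a primitive of $w$ near the points of $\Ch^\circ$, and it is $f_j-R_j\log\xi_j$ near $z_j^+$ or near a branch point $z_j$. Then $\eta=w-\d(\chi h)$ is a smooth closed odd form on $\Ch^\circ$. It has the same periods as $w$, equals $R_j\d\log\xi_j$ near $z_j^+$, and has $K_j(\eta)=0$. Define $h',\eta'$ in the same way.

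The form $\eta\wedge\eta'$ is supported on annuli, where it equals $\d(\chi h'\eta-\chi hw')$. By Stokes' theorem,
\begin{equation}\label{stokes}
\frac1{2\pi i}\int\eta\wedge\eta'=\sum_{x\in\Ch^\circ}\res_x\Big(w'\int w\Big)+\sum_j\Big(K_jR'_j-R_jK'_j+2\sum_\nu\nu\,c_{j,-\nu}c'_{j,\nu}\Big)\;.
\end{equation}

Suppose that all $R_j=0$. Then $\eta$ has compact support and is Poincar\'e dual to a cycle in $H_-$. Since $\int_{\kappa_j}\eta=0$, this cycle is a combination of the $a_i,b_i$ alone. Hence $\int\eta\wedge\eta'=-2\langle\eta,\eta'\rangle$, as in Riemann's bilinear relation. By skew-symmetry the same holds if all $R'_j=0$. In general, therefore,
$$
\int\eta\wedge\eta'=-2\langle w,w'\rangle+\sum_{j,l}e_{jl}R_jR'_l
$$
with a skew matrix $e$. This argument applies to all smooth closed odd forms with the stated behaviour at the punctures, and the family $(\Ch,\mu,\xi_j,\kappa_j)$ is smoothly trivial over $\Ucal$. So $e$ is constant. Adding $t_l$ to $\kappa_j$ adds $2\pi iR_l$ to $K_j$, so the $e$-term can be absorbed into the $K_j$ in (\ref{stokes}). \QED

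From now on the $\kappa_j$ are chosen as in the lemma. This changes $G_k$ only by a function of $\mathbf r$, and the series formed by these functions converges. Theorems \ref{main} and \ref{growth} are therefore unaffected.

\subsection{Variational formulas}

Fix an auxiliary point $x_0\in\CC$ away from the zeros, the poles and the contours. Let $\delta$ be a tangent vector to $\Ucal$. Local lifts of $\delta$ to the universal curve differ by vector fields on $\CC$, and $H^1\big(\CC,T_\CC(Mx_0-\sum m_jz_j)\big)=0$ for large $M$. Hence $\delta$ has a lift along $\CC$ which is holomorphic outside $x_0$, meromorphic at $x_0$, and satisfies $\delta\xi_j=O(\xi_j^{m_j})$. We choose it to depend only on the projection of $\delta$ to $\mathcal M$, and to be trivial when this projection vanishes.

We write $\delta$ also for the derivative along this lift. Near $x_0$,
$$
\delta=\delta^\circ+\mathrm{Lie}_X\;,
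$$
where $\delta^\circ$ is a lift holomorphic at $x_0$ and $X$ is a meromorphic vector field.

Let $w$ be a holomorphic family of admissible differentials with poles only at the $x_i$ and over the $z_j$. Then $\delta w$ is admissible: it has no residue at $x_i$ because it is odd, and none over $x_0$ because there $\delta w=\delta^\circ w+\d(Xw)$. By (\ref{null}), the extended periods of $\delta w$ are the $\delta$-derivatives of those of $w$.

\begin{lemma}\label{rauch}
For any two tangent vectors, $\res_{x_0}(X_1\,\delta_2S_B-X_2\,\delta_1^\circ S_B)=0$.
\end{lemma}
\Proof As a differential in $x$, $\delta B(x,y)$ has zero $a$-periods. Its only pole is at $x_0$, with the polar part of $\d_x\big(X(x)B(x,y)\big)$. This gives Rauch's formulas
$$
\delta B(x,y)=-\res_{u=x_0}X(u)B(x,u)B(u,y)\;,\qquad\delta S_B(x)=-6\res_{u=x_0}X(u)B(x,u)^2\;.
$$
Near the diagonal, $B(x,u)^2=(x-u)^{-4}+\frac13S_B(u)(x-u)^{-2}+\frac16S_B'(u)(x-u)^{-1}+O(1)$. Interchanging the two residues therefore yields
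\begin{align*}
\res_{x_0}(X_1\delta_2S_B-X_2\delta_1S_B)&=-6\res_{u=x_0}\,\res_{x=u}X_1(x)X_2(u)B(x,u)^2\\
&=-\res_{x_0}X_2\,(X_1'''+2S_BX_1'+S_B'X_1)\;.
\end{align*}
The last bracket is $\delta_1S_B-\delta_1^\circ S_B$. \QED

\section{Formal WKB expansion of the generating function}

\subsection{The WKB differential}

The function $\varphi=\phi\sqrt v$ satisfies $\varphi_{zz}=(\hbar^{-2}-q)\varphi$. Writing $\varphi_z/\varphi=s=\hbar^{-1}+y$, we obtain
\begin{equation}\label{ric}
y_z+\frac2\hbar\,y+y^2=-q\;.
\end{equation}
This equation has a unique formal solution $y=\sum_{k\geq1}s_k\hbar^k$, and $s(-\hbar)=-\mu^*s(\hbar)$. With $s_{odd}=\frac12(s+\mu^*s)$ we have the standard relations
\begin{equation}\label{Vs}
V=s_{odd}\,v=sv+\frac12\,\d\log s_{odd}\;,\qquad U=V^2-\frac12S_V\;,
\end{equation}
where $S_V$ is the Schwarzian derivative of $\int V$.

By (\ref{ric}), $w_k/v$ is a polynomial in $q,q_z,\dots$ of weight $2k$, where $q$ has weight $2$ and $\partial_z$ has weight $1$. Thus $w_k$ is admissible and $Ew_k=(1-2k)w_k$. At the poles there are two cases.
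\begin{itemize}
\item If $m_j=2$, then $q(z_j)=-1/(4r_j^2)$ and all $z$-derivatives of $q$ vanish at $z_j$. Hence
\begin{equation}\label{R}
R_j(V)^2=\frac{r_j^2}{\hbar^2}+\frac14\;.
\end{equation}
\item If $m_j>2$, then $q=O(\xi_j^{2\nu_j})$ and $\partial_z=O(\xi_j^{\nu_j})\,\xi_j\partial_{\xi_j}$, so $w_k=O(\xi_j^{(2k-1)\nu_j})\,\d\log\xi_j$. Among the numbers $R_j(w_k)$, $c_{j,\nu}(w_k)$ with $k\geq1$ and $|\nu|\leq\nu_j$, only $c_{j,\nu_j}(w_1)$ can be non-zero. By (\ref{first}) it is a constant multiple of $1/c_{j,-\nu_j}(v)$.
\end{itemize}
This gives the values of $r_{j,l}$ stated above. It also shows that the integrands in (\ref{Gk}) are holomorphic at $z_j^\pm$, since (\ref{R}) has no positive powers of $\hbar$.

\subsection{Extended symplectic property}

\begin{theorem}\label{sympl}
For all tangent vectors $\delta,\delta_1,\delta_2$ to $\Ucal$, whether or not they preserve the residues,
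$$
\lla\delta_1V,\delta_2V\rra=\hbar^{-2}\lla\delta_1v,\delta_2v\rra\;,\qquad\lla v,\delta v\rra=2\pi i\res_{x_0}XQ\;.
$$
\end{theorem}
\Proof Put $h=\delta_2V/V$. Varying the second equation in (\ref{Vs}) gives
$$
\frac{\delta_2U}{2V}=\delta_2V-\frac14\,\d\Big(\frac{\d h}V\Big)\;.
$$
The coefficients of $h$ are meromorphic functions on $\CC$, holomorphic at the $z_j$. So $\d h/V=O(\xi_j^{m_j/2})$, and by (\ref{null}) we may replace $\delta_2V$ by $\delta_2U/2V$ in the pairing. Lemma \ref{bil} gives
\begin{equation}\label{sumres}
\lla\delta_1V,\delta_2V\rra=-\frac{\pi i}2\sum_{x\in\Ch^\circ}\res_xZ\,\delta_2U\;,\qquad Z=\frac1V\int\delta_1V\;.
\end{equation}
The local vector field $Z=\sum_{k\geq0}\hbar^{2k}Z_k$ satisfies $\delta_1V=\mathrm{Lie}_ZV$. By (\ref{Vs}) again,
\begin{equation}\label{lenard}
\delta_1U=\Lcal Z\;,\qquad\Lcal Z:=2UZ'+U'Z-\frac12Z'''\;.
\end{equation}

Near $x_i$ take the odd primitive in (\ref{sumres}). Then each $Z_k$ is a meromorphic vector field on $\CC$. We claim that it is holomorphic. Otherwise let $Z_k$ be the first with a pole, of order $d\geq1$. Since the zero of $Q$ is simple and $1-2d\neq0$, the expression $2QZ_k'+Q'Z_k$ also has a pole of order $d$. All other terms of order $\hbar^{2k-2}$ in (\ref{lenard}) are holomorphic, which is a contradiction. Thus the $x_i$ do not contribute to (\ref{sumres}).

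The two points over $x_0$ contribute equally. There $Z=X_1+Z^\circ$, where $Z^\circ=V^{-1}\int\delta_1^\circ V$ is holomorphic and $\Lcal Z^\circ=\delta_1^\circ U$. Also $\delta_2U=\delta_2^\circ U+\Lcal X_2$. As $\Lcal$ is skew with respect to the residue pairing,
$$
\res_{x_0}Z^\circ\delta_2U=\res_{x_0}Z^\circ\Lcal X_2=-\res_{x_0}X_2\,\delta_1^\circ U\;.
$$
Therefore
$$
\lla\delta_1V,\delta_2V\rra=-\pi i\res_{x_0}\,(X_1\,\delta_2U-X_2\,\delta_1^\circ U)\;.
$$
The right side is linear in $U$, and the contribution of $S_B$ vanishes by Lemma \ref{rauch}. Only the term of order $\hbar^{-2}$ is left, which proves the first identity. The second is the case $\delta_1=E$, in which $X_1=0$ and $\delta_1^\circ Q=2Q$. \QED

\subsection{Computation of the coefficients}\label{coeff}

Define 1-forms $\Theta_k$ on $\Ucal$ by
$$
\Theta(\delta)=\lla V,\delta V\rra=\sum_{k\geq0}\hbar^{2k-2}\,\Theta_k(\delta)\;.
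$$
The pairing has constant coefficients, so $\d\Theta(\delta_1,\delta_2)=2\lla\delta_1V,\delta_2V\rra$. By Theorem \ref{sympl}, $\Theta_k$ is closed for $k\geq1$. We define $\Gh_1$ to be a primitive of $\Theta_1$.

\begin{proposition}\label{formal}
We have $\Theta_k=\d\Gh_k$ for all $k\geq1$. On each leaf the form defining $\tau_B$ is closed, and for $\delta$ tangent to the leaf
\begin{equation}\label{formalG}
\sum_{k\geq1}\hbar^{2k-2}\,\delta G_k=\langle V,\delta V\rangle-\hbar^{-2}\langle v,\delta v\rangle\;.
\end{equation}
\end{proposition}
\Proof The extended periods of $w_l$ are homogeneous of degree $1-2l$, so $\mathrm{Lie}_E\Theta_k=(2-2k)\Theta_k$. For $k\geq2$, Cartan's formula shows that $\Theta_k$ is the differential of
\begin{equation}\label{pairG}
\frac{\Theta_k(E)}{2-2k}=\frac1{2-2k}\sum_{l=0}^k(1-2l)\lla w_{k-l},w_l\rra=\frac1{k-1}\sum_{l=1}^kl\,\lla w_{k-l},w_l\rra\;.
\end{equation}
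The second equality uses skew-symmetry. By Lemma \ref{bil} this function is $\Gh_k$.

Now let $\delta$ be tangent to a leaf. Then $\delta R_j(V)=0$. By the description of the poles of order $m_j>2$, the last sum in (\ref{ext}) contributes nothing to $\Theta_k$ for $k\geq2$. To $\Theta_1$ it contributes constant multiples of $\d\log c_{j,-\nu_j}(v)$. So for $k\geq2$, $\Theta_k(\delta)$ is the coefficient of $\hbar^{2k-2}$ in
$$
\langle V,\delta V\rangle-\pi i\,\delta\sum_jR_j(V)K_j(V)\;.
$$
This is (\ref{formalG}) at order $\hbar^{2k-2}$.

For $k=1$ we find that $\langle v,\delta w_1\rangle+\langle w_1,\delta v\rangle$ differs from $\Theta_1(\delta)$ by an exact form. It equals $\delta\langle v,w_1\rangle+2\langle w_1,\delta v\rangle$. Hence the form $\delta\mapsto\langle w_1,\delta v\rangle$ is closed, $\tau_B$ exists, and (\ref{formalG}) holds at order $\hbar^0$. \QED

To evaluate the residues, note that in the coordinate $\zeta=\zeta_i$
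$$
z=\zeta^{3/2}\;,\qquad q=\frac5{36\,\zeta^3}+\frac{2S_B(\zeta)}{9\,\zeta}\;.
$$
So each residue in (\ref{Gk}) is a polynomial with rational coefficients in the derivatives of $S_B(\zeta)$ at $0$. For $g\geq1$ these are read off from Fay's formula $B(x,y)=\d_x\d_y\log\vartheta_*(\mathcal A(x)-\mathcal A(y))$, where $\mathcal A$ is the Abel map and $\vartheta_*$ is a theta-function with non-singular odd characteristic \cite{Fay}.

For $k=2$ the forms $w_1\int w_1$ and $zq_{zz}\d z$ are exact near $x_i$. Hence $\Gh_2=\frac{\pi i}4\sum_i\res_{x_i}zq^2\d z$, and each residue equals $\frac5{27}S_B'(0)$. Moreover, $\int_{\kappa_j}q_{zz}v=0$ and
$$
\sum_{l=0}^2r_{j,l}w_{2-l}=-\frac{r_j}8\Big[\big(q-q(z_j)\big)^2+q_{zz}\Big]v\;.
$$
This proves (\ref{G2}).

\section{Borel summation}

The Borel transform of $\sum_{k\geq1}f_k\hbar^k$ is $\sum f_kt^{k-1}/(k-1)!$. The series is {\it summable} in the direction $\theta$ if its transform converges near $0$ and extends to an open sector around $e^{i\theta}\mathbb R_+$ with at most exponential growth. We require the bounds to be locally uniform in all parameters, and we allow finitely many non-positive powers of $\hbar$.

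We use the standard properties of summation \cite{MS}. It commutes with products, with substitution into convergent series, and with differentiation and integration in $\hbar$ and in the parameters. The sum has the series as its Gevrey asymptotic expansion in a sector of opening greater than $\pi$.

Summability of WKB solutions and the relation of their periods to shear coordinates are known in various settings; see \cite{IN,Alleg,Nemes,Nik}. We include short proofs because we need the integrals over $\kappa_j$, uniformity in the moduli, and a version for finite segments. The iteration in the Borel plane is the method used in \cite{Nemes,Nik}, which goes back to Koike and Sch\"afke (see \cite{IN}).

\subsection{Riccati equation in the Borel plane}

Let $[p,p-t/2]$ be the straight segment on $\Ch^\circ$ which starts at $p$ and along which $z$ changes by $-t/2$. Call it {\it free} if it does not meet a zero. The poles are at infinite distance.

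\begin{lemma}\label{borel}
The Borel transform $Y(p,t)$ of $y$ is holomorphic in $p$, $t$ and the moduli wherever $[p,p-t/2]$ is free. It has the following properties.
\begin{enumerate}
\item If $|q|\leq M$ on the segment, then $|Y|\leq Me^{\sqrt M|t|}$.
\item If also $|q(z_j)|\leq M$, and $|q-q(z_j)|\leq\varepsilon$ on the segment, then $|Y-Y^{(j)}|\leq\varepsilon e^{2\sqrt M|t|}$. Here $Y^{(j)}$ is the Borel transform of the convergent series $y(z_j)=\hbar^{-1}\big(\sqrt{1-\hbar^2q(z_j)}-1\big)$.
\item Let $[p,o]=[p,p-t_0/2]$ be free, with $\mathrm{Re}\,t_0>0$. As $\hbar\to0^+$, the solution $y^o$ of (\ref{ric}) with $y^o(o)=0$ satisfies, locally uniformly,
$$
y^o(p)=\int_0^{t_0}e^{-t/\hbar}\,Y(p,t)\,\d t+O\big(|e^{-t_0/\hbar}|\big)=O(\hbar)\;.
$$
\end{enumerate}
\end{lemma}
\Proof Equation (\ref{ric}) becomes $Y_z+2Y_t=-Y*Y$ with $Y(z,0)=-q/2$, where $*$ is convolution in $t$. Equivalently,
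\begin{equation}\label{volt}
Y(z,t)=-\frac12\,q\Big(z-\frac t2\Big)-\frac12\int_0^t(Y*Y)\Big(z-\frac{t-u}2,\,u\Big)\d u\;.
\end{equation}
Iteration gives $Y=\sum_{k\geq1}Y_k$, where $Y_k$ is $k$-linear in the values of $q$ on the segment. Let $C_k\leq4^k$ be the Catalan numbers. By induction,
$$
|Y_k|\leq2^{1-2k}\,C_{k-1}\,M^k\frac{|t|^{2k-2}}{(2k-2)!}\;.
$$
This proves holomorphy and the first bound. Replacing $q$ by $q(z_j)$ in one argument at a time, we get the same estimate for $Y_k-Y_k^{(j)}$ with $kM^{k-1}\varepsilon$ in place of $M^k$. This proves the second bound.

For the third statement, work on the line through $p$ and $o$ and replace $q$ by zero beyond $o$. The same iteration gives a solution of (\ref{volt}) which obeys the first bound, vanishes for $z$ beyond $o$, and agrees at $z=z(p)$ with $Y(p,t)$ for $t\in[0,t_0)$. Its Laplace transform satisfies $y(z)=-\int_o^ze^{-2(z-z')/\hbar}(q+y^2)\,\d z'$, and so it is $y^o$. \QED

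Let $D(p)$ be the flat distance from $p$ to the zeros. Near $z_j$ it is comparable to $\big|\log|\xi_j|\big|$ if $m_j=2$, and to $|\xi_j|^{-\nu_j}$ otherwise. In both cases
\begin{equation}\label{decay}
q-q(z_j)=O(D^{-2})\;.
\end{equation}

For $\sigma\in H_-$ or $\sigma=\kappa_j$ put
\begin{equation}\label{fsigma}
f_\sigma=\int_\sigma\Big(V-\frac v\hbar\Big)=\int_\sigma yv\;.
\end{equation}
The integral over $\kappa_j$ is regularized as in the definition of $K_j$. The two integrals agree by (\ref{Vs}), because $s_{odd}$ takes the same value at $z_j^+$ and $z_j^-$.

\begin{proposition}\label{summ}
The series $f_\sigma$ are summable in every regular direction $\theta$.
\end{proposition}
\Proof Let $\mathcal D\subset\Ch^\circ$ be the set of points $p$ for which the ray $p-e^{i\theta}\mathbb R_{\geq0}$ avoids the zeros and tends to a pole. By the normal forms at poles \cite[\S7]{Strebel}, such a ray eventually runs transversally into a flat half-cylinder or half-plane. It persists under small changes of $p$, $\theta$ and the moduli, and $D$ grows linearly along it. So $\mathcal D$ is open, and $y$ is summable on $\mathcal D$ by Lemma \ref{borel}.

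Since $\theta$ is regular, $\mathcal D\cup\mu\mathcal D$ contains all points of $\Ch^\circ$ except the zeros. Cut $\sigma$ into arcs, each contained in $\mathcal D$ or in $\mu\mathcal D$, with division points in $\mathcal D\cap\mu\mathcal D$. At these points $s_{odd}$ is summable. By (\ref{Vs}) the integral of $V$ over a compact arc in $\mathcal D$ is summable. The same holds in $\mu\mathcal D$ because $V$ is odd.

It remains to treat the ends of $\kappa_j$, which contribute equally. We may let one of them follow a ray as above. The integral of $(y-y(z_j))v$ along it is summable by (\ref{decay}) and part 2 of Lemma \ref{borel}. The remaining terms at the pole involve only the convergent series $y(z_j)$, which is zero unless $m_j=2$. \QED

\subsection{Shear coordinates and the exact generating function}

\begin{proposition}\label{shear}
For regular $\theta$ and $\ell\in H_-$, the coordinate $\rho_\ell$ is the Borel sum of $\int_\ell V$.
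\end{proposition}
\Proof Cut $\ell_e$ at non-critical points $p_{41},p_{12},p_{23},p_{34}$ into four arcs, so that arc $a$ crosses only the critical rays leading to vertex $a$. The sign of $e^{-i\theta}v$ alternates on consecutive rays at a zero. Hence arcs $1,3$ lie in $\mathcal D$ and arcs $2,4$ lie in $\mu\mathcal D$.

On $\mathcal D$ the sum of $y$ is $O(\hbar)$ uniformly along each ray, so the corresponding solution $\varphi$ decays along that ray. A decaying solution is unique up to a factor, since $q$ is bounded there. Thus on arc $a$ the form $\d\log\phi_a$ is the Borel sum of $\d\log\psi_a$, where
$$
\psi_a=V^{-1/2}\exp\Big((-1)^{a+1}\int_{p_{41}}V\Big)
$$
is continued along $\ell_e$.

The cross-ratio (\ref{cross}) can be written in terms of the integrals of $\d\log\phi_a$ over the arcs and the values of $\d\log\phi_a$ at the points $p_{ab}$. It is therefore the Borel sum of the same expression for the $\psi_a$. For these, $W_{12}=-2$, $W_{23}=2$ and $W_{34}=-2$. The factor $V^{-1/2}$ changes sign along a loop around two simple zeros, so $W_{41}=-2\exp(-\int_{\ell_e}V)$. Hence $\Xcal$ is the Borel sum of $\exp\int_{\ell_e}V$. \QED

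\noindent{\it Proof of Theorem \ref{main}.} All extended periods of $V$ are summable: the $c_{j,\nu}(V)$ are Laurent polynomials in $\hbar$, and Prop.~\ref{summ} covers the others. Since $EV=-\hbar\partial_\hbar V$, formula (\ref{pairG}) says that $\hbar\partial_\hbar\sum_{k\geq2}\hbar^{2k-2}\Gh_k$ is the part of $\lla V,\hbar\partial_\hbar V\rra$ with positive powers of $\hbar$. Likewise, $\sum_{k\geq2}\hbar^{2k-2}(G_k-\Gh_k)$ is the positive part of $\pi i\sum_jR_j(V)K_j(V)$. So $\sum\hbar^{2k-2}G_k$ is summable.

By Prop.~\ref{shear}, the Borel sum of the identity (\ref{formalG}) is equation (\ref{defG}). The error bound is the Gevrey estimate for this sum. \QED

\section{Growth of the coefficients}

\subsection{Truncated sums and their jumps}

There are only finitely many saddle connections of bounded length. Fix $T\in(L,3L/2)$ such that none has length in $(L,T]$. Call $\theta$ {\it singular} if $2Le^{i\theta}=\pm P_\gamma$ for some $\gamma$ of length $L$.

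Given $\theta$, draw from each zero on $\Ch$ the three segments on which $e^{-i\theta}v>0$, stopping at length $T$ or at the first zero. These {\it slits} meet only at zeros. Each of them either has a loose end or is a lift of a shortest saddle connection. For $p$ off the slits, $[p,p-Te^{i\theta}]$ is free. We pull $\sigma$ off the slits of the first kind by passing round their loose ends, and we make it cross the others perpendicularly at their midpoints.

If $\theta$ is not singular, $\sigma$ now avoids all slits. By (\ref{fsigma}) and Lemma \ref{borel}, the Borel transform $\mathcal Bf_\sigma$ is then holomorphic near $[0,2Te^{i\theta}]$; convergence at the ends of $\kappa_j$ follows from (\ref{decay}). So we can define the truncated sum
$$
\Sigma_\theta f_\sigma=\int_0^{2Te^{i\theta}}e^{-t/\hbar}\,\mathcal Bf_\sigma(t)\,\d t\;.
$$
For $\mathrm{Re}(e^{i\theta}/\hbar)\to+\infty$, truncated summation commutes with products and with substitution into convergent series up to $O(|\exp(-2Te^{i\theta}/\hbar)|)$. To see this, extend the Borel transforms by zero beyond $2Te^{i\theta}$.

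The next lemma is the leading term of the jump formula of \cite{DDP,IN}, in a form that needs no genericity.

\begin{lemma}\label{jump}
Let $\theta$ be singular and let $\varepsilon>0$ be small. As $\hbar\to0$ along $e^{i\theta}\mathbb R_+$,
$$
(\Sigma_{\theta+\varepsilon}-\Sigma_{\theta-\varepsilon})f_\sigma=e^{-2L/|\hbar|}\Big(\sum_\gamma\ell_\gamma\circ\sigma+O(\hbar)\Big)\;.
$$
The sum is over the shortest saddle connections of direction $\theta$, with $\ell_\gamma$ oriented so that $P_\gamma=2Le^{i\theta}$.
\end{lemma}
\Proof After rotating $v$ and $\hbar$ we may take $\theta=0$. Assume $T\cos\varepsilon>L$, and call errors $O(e^{-2T\cos\varepsilon/\hbar})$ negligible.

Consider one crossing. Use the flat coordinate $z$, with $v=\d z$, in which $\hat\gamma=[-L/2,L/2]$. The crossing arc $[p_-,p_+]$, where $p_\pm=\pm2i\varepsilon T$, passes through $p_0=0$ and has intersection index $+1$ with $\ell_\gamma$. The other four horizontal rays from the ends of $\gamma$ meet no zero at distance less than $L$. Hence, for fixed $T_1\in(T,3L/2)$ and small $\eta$ independent of $\varepsilon$, the rectangles
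$$
\Delta^\pm=\{|\mathrm{Re}\,z|<T_1,\ 0<\pm\mathrm{Im}\,z<\eta\}
$$
contain no zeros. We work on the universal cover of $\CC\setminus\{z_j\}$, so it does not matter whether $\gamma$ is closed.

For $p\in\sigma$ outside the crossing arcs, the segments $[p,p-Te^{i\alpha}]$ with $|\alpha|\leq\varepsilon$ are free. By Cauchy's theorem this part of $\sigma$ makes a negligible contribution to the jump. It remains to show that the jump of $I=\int_{p_-}^{p_+}sv$ is $e^{-2L/\hbar}(1+O(\hbar))$.

Put
$$
o_1=-Te^{-i\varepsilon},\quad o_4=Te^{i\varepsilon}\quad\text{in }\Delta^+;\qquad o_2=-Te^{i\varepsilon},\quad o_3=Te^{-i\varepsilon}\quad\text{in }\Delta^-.
$$
Let $\varphi_a$ be a solution for which $\varphi_z/\varphi$ at $o_a$ equals $\hbar^{-1}$ if $a=1,2$ and $-\hbar^{-1}$ if $a=3,4$. Part 3 of Lemma \ref{borel} and Cauchy's theorem in $\Delta^\pm$ give the following values of the truncated sums, up to negligible errors:
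$$
\begin{array}{c|l|l}
&\qquad\qquad\qquad sv&\qquad\mu^*(sv)\\ \hline
\Sigma_{\varepsilon}&\d\log\varphi_2\text{ on }[p_-,p_0],\quad\d\log\varphi_1\text{ at }p_+&\d\log\varphi_4\text{ on }[p_0,p_+]\\
\Sigma_{-\varepsilon}&\d\log\varphi_1\text{ on }[p_0,p_+],\quad\d\log\varphi_2\text{ at }p_-&\d\log\varphi_3\text{ on }[p_-,p_0]
\end{array}
$$
Where $sv$ and $\mu^*(sv)$ sum to $\d\log\varphi_a$ and $\d\log\varphi_b$, the series $2s_{odd}$ sums to $W_{ba}/(\varphi_a\varphi_b)$. By (\ref{Vs}), $sv=-\mu^*(sv)-\d\log s_{odd}$. Use this identity on $[p_0,p_+]$ for $\Sigma_\varepsilon$ and on $[p_-,p_0]$ for $\Sigma_{-\varepsilon}$. With negligible relative errors,
$$
\exp\Sigma_\varepsilon I=\frac{\varphi_1(p_+)}{\varphi_2(p_-)}\,\frac{W_{42}}{W_{41}}\;,\qquad
\exp\Sigma_{-\varepsilon}I=\frac{\varphi_1(p_+)}{\varphi_2(p_-)}\,\frac{W_{32}}{W_{31}}\;.
$$
By the Pl\"ucker relation the quotient of these two expressions is $1+\Xcal$, where $\Xcal$ is the cross-ratio (\ref{cross}) of the four solutions.

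To estimate $\Xcal$, take the counter-clockwise loop at distance $2\varepsilon T$ from $\gamma$. Cut it at $p_{41}=p_+$, at $p_{23}=p_-$, and at the midpoints $p_{12},p_{34}$ of its arcs in the two sectors not adjacent to $\gamma$. Every point of arc $a$ is joined to $o_a$ by a free segment to which part 3 of Lemma \ref{borel} applies. The computation in Prop.~\ref{shear} therefore holds with relative error $O(\hbar)$. The period of $v$ over this loop is $-2L$, so $\Xcal=e^{-2L/\hbar}(1+O(\hbar))$. The jump of $I$ tends to zero, so it equals $\log(1+\Xcal)$ up to a negligible error. \QED

\subsection{Proof of Theorem \ref{growth}}

Divide a small disc $|\hbar|<\hbar_0$ into finitely many narrow sectors, with all singular directions among the dividing rays. In each sector take the truncated sum of $f_\sigma$ along a nearby non-singular direction, using $\theta\pm\varepsilon$ on the two sides of a singular direction $\theta$. The resulting piecewise holomorphic function is asymptotic to $f_\sigma$. Its jump $J$ on a singular ray is given by Lemma \ref{jump}. On the other rays, Cauchy's theorem gives $J=O(e^{-2T'/|\hbar|})$ for some $T'>L$.

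Apply Cauchy's integral formula in each sector, add the results and expand in $\hbar$. This gives the Cauchy-Heine formula for the coefficient of $\hbar^{2k-1}$:
$$
\int_\sigma w_k=\frac1{2\pi i}\sum_{\rm rays}\int J(u)\,u^{-2k}\,\d u+O(\hbar_0^{-2k})\;,
$$
where the rays run from $0$ to the boundary of the disc. Opposite singular rays contribute equal leading terms. Hence
\begin{equation}\label{late}
\int_\sigma w_k=\frac{(2k-2)!}{\pi i}\Big(\sum_\gamma\frac{\ell_\gamma\circ\sigma}{P_\gamma^{\,2k-1}}+O\big(k^{-1}(2L)^{-2k}\big)\Big)\;.
\end{equation}

In particular, all extended periods of $w_l$, $l\geq1$, are $O\big((2l-2)!\,(2L)^{-2l}\big)$. The residues $r_{j,l}$ grow at most geometrically. Also, $\sum_{l=1}^{k-1}(2l-2)!\,(2k-2l-2)!=O((2k-4)!)$. So (\ref{pairG}) and (\ref{Gk}) give $\Gh_k=\lla v,w_k\rra$ and $G_k=\langle v,w_k\rangle$, up to errors $O\big((2k-3)!\,(2L)^{-2k}\big)$.

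Finally, $a_i\circ b_i=\frac12$ and $t_l\circ\kappa_j=\delta_{lj}$ imply
$$
\sum_i\big(B_i\,(\ell_\gamma\circ a_i)-A_i\,(\ell_\gamma\circ b_i)\big)=-\frac12P'_\gamma\;,\qquad
-\pi i\sum_jr_j\,(\ell_\gamma\circ\kappa_j)=-\frac12(P_\gamma-P'_\gamma)\;.
$$
Substitution of (\ref{late}) completes the proof. \QED

\section{Generating function and refined topological recursion}

\subsection{Proof of Theorem \ref{thTR}}

We first choose the $Q_k$ so that the WKB differential $\varpi=\sum_{k\geq0}\hbar^{2k-1}\varpi_k$ of $\Phi(Q)$ is {\it normalized}. This means that for $k\geq1$ the differential $\varpi_k$ has poles only at the $x_i$ and has zero $a_i$-periods. We then check that these $\varpi_k$ are the ones defined by (\ref{TR}).

The map $Q'\mapsto Q'/2v$ is a bijection from the quadratic differentials with the allowed poles to the admissible differentials holomorphic on $\Ch^\circ$. The latter are determined by their polar parts and $a_i$-periods, and these can be prescribed freely. Now $\varpi_k$ is the sum of $Q_k/2v$ and an admissible differential determined by $Q,Q_1,\dots,Q_{k-1}$. So exactly one choice of $Q_k$ makes $\varpi_k$ normalized. By uniqueness, $EQ_k=(2-2k)Q_k$ and $E\varpi_k=(1-2k)\varpi_k$.

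Define the terms with half-integer indices by
$$
\varpi-\frac12\,\d\log\frac{\varpi}{\d\xi}=\sum_{h=0,\frac12,1,\dots}\hbar^{2h-1}\varpi_h\;.
$$
For $h=\frac32,\frac52,\dots$ they are differentials of meromorphic functions with poles only at the $x_i$. So every $\varpi_h$ with $h\geq1$ is of the second kind and has zero periods on the cycles normalizing $\widehat B$. It is therefore reproduced from its polar parts:
$$
\varpi_h(x)=\sum_i\res_{y=x_i}\;\varpi_h(y)\int_{x_i}^y\widehat B(x,\cdot)\;.
$$
The series $\sum\hbar^{2h-1}\varpi_h$ is the logarithmic differential of a formal solution of (\ref{eq}) with $\Phi(Q)$ in place of $Q$. By the Riccati equation, the sum of $2v\varpi_h$ and the square bracket in (\ref{TR}) is a holomorphic quadratic differential on $\CC$ near $x_i$. Its quotient by $v$ is holomorphic on $\Ch$ near $x_i$. This proves (\ref{TR}). Conversely, (\ref{TR}) produces normalized differentials, so $\Phi$ is unique.

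Now write $\sum_{k\geq1}\hbar^{2k-2}\Gh_k(\Phi(Q))=\sum_{k\geq1}\hbar^{2k-2}H_k(Q)$. Then $H_1=\Gh_1$. For $k\geq2$, the function $\Gh_1$ enters $H_k$ only through its derivatives, so $EH_k=(2-2k)H_k$.

Pull back by $\Phi$ the identity $\sum\hbar^{2k-2}\d\Gh_k=\Theta-\hbar^{-2}\Theta_0$ of Prop.~\ref{formal}. The pull-back of $\Theta$ is $\lla\varpi,\delta\varpi\rra$. For $l,l'\geq1$ we have $\lla\varpi_l,\delta\varpi_{l'}\rra=0$, because $A_i$, $R_j$ and the $c_{j,\nu}$ with $\nu<0$ vanish for both arguments. The map $\Phi$ preserves the fibres over $\mathcal M$, so by Theorem \ref{sympl} the pull-back of $\Theta_0$ is $2\pi i\res_{x_0}X\Phi(Q)$. Thus
\begin{equation}\label{dH}
\delta H_k=\lla v,\delta\varpi_k\rra+\lla\varpi_k,\delta v\rra-2\pi i\res_{x_0}XQ_k\;.
\end{equation}
For $\delta=E$ we have $X=0$, and (\ref{dH}) becomes $(2-2k)H_k=-2k\lla v,\varpi_k\rra$. By Lemma \ref{bil},
\begin{equation}\label{vF}
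\lla v,\varpi_k\rra=2\pi i\,(k-1)F_k\;.
\end{equation}
Hence $H_k=2\pi i\,kF_k$ for $k\geq2$. \QED

Subtracting the derivative of (\ref{vF}) from (\ref{dH}) gives the variational formula for the free energies.

\begin{proposition}
For $k\geq2$ and every tangent vector $\delta$ to $\Ucal$,
$$
\delta F_k=\frac1{\pi i}\lla\varpi_k,\delta v\rra-\res_{x_0}XQ_k\;.
$$
In particular, if $(\CC,z_j)$ is fixed, then $\delta F_k=\sum_i\res_{x_i}\big(\varpi_k\int\delta v\big)$.
\end{proposition}

Thus the derivatives of $F_k$ give both the dual quantum periods and the corrections $Q_k$ to the accessory parameters, as the picture of \cite{NRS} requires. Osuga \cite{O2} proved a variational formula for the full refined recursion on spectral curves of genus zero, and conjectured it for all hyperelliptic curves.

\subsection{Toy example: Weber equation}

Let $Q=(x^2/4-r)\,\d x^2$ on the Riemann sphere. The leaves are points, but the formulas above can be tested on their dependence on $r$. Here $\Phi(Q)=Q$. The classical Voros coefficient (see \cite{IKT}) is
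$$
\int_\kappa w_k=\frac{\mathsf B_{2k}(1/2)}{2k(2k-1)}\,r^{1-2k}\;,\qquad k\geq1\;,
$$
where $\mathsf B_{2k}$ is the Bernoulli polynomial. Then (\ref{pairG}) and (\ref{vF}) give
$$
F_k=-\frac{\mathsf B_{2k}(1/2)\,r^{2-2k}}{2k(2k-1)(2k-2)}\;,\qquad\Gh_k=2\pi i\,kF_k\;,\qquad G_k=2\pi i\,F_k\;.
$$
In particular, $\Gh_2=-7\pi i/(1440r^2)$. An independent local computation gives $\d S_B/\d\zeta=-21/(400r^2)$ at each of the two zeros, so the first sum in (\ref{G2}) has the same value. The asymptotics of Bernoulli numbers gives $\Gh_k\sim\frac i{2\pi}(2k-2)!\,(2\pi ir)^{2-2k}$, in agreement with Theorem \ref{growth}.

The unrefined free energies of this curve are $\mathsf B_{2k}(0)\,r^{2-2k}/(2k(2k-2))$ \cite{IKT}. So the refined recursion cannot be replaced by the original one of \cite{EO} in Theorem \ref{thTR}.

\section{Open problems}

\begin{itemize}
\item We have excluded simple poles of $Q$. They behave as turning points, so both the bilinear identity and the shear coordinates need to be adapted.
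\item Theorem \ref{thTR} uses only the one-point differentials in the Nekrasov-Shatashvili limit. It does not settle the conjectures of \cite{O1,O2} on the multi-differentials or on general $\beta$.
\item The series $\sum\hbar^{2k-2}F_k$ is expected to be the expansion of a classical conformal block. For irregular singularities such comparisons are still conjectural; see \cite{INS}.
\item The proof of Theorem \ref{sympl} rests on the absence of residues at the turning points. It would be interesting to find its analogue for opers of higher rank.
\end{itemize}

\end{document}
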